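\documentclass[english, aip, cha, preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rD}{r_{\mathcal{D}}}
\newcommand{\rb}{\bar r_{\mathcal{D}}}
\newtheorem{result}{Result}
\begin{document}

\title{Locking Threshold of Chimera-like States in Structured Heterogeneous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oscillators with phase lag $\alpha$ on a network with a dense and a sparse group can form a chimera-like state in which only the dense group is locked.
The existing theory of this state is linear, assumes incoherent sparse phases and places the instability at $\alpha=\pi/2$.
We give a rigorous nonlinear theory and find the sharp boundary between permanent locking and phase slips.
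It lies at $\cos\alpha\sim\sqrt{3/2}\,\ln n/(n\ln\ln n)$ for a complete dense group of $n$ nodes, and at $\cos\alpha\sim[8(1-p)\ln n/(pn)]^{1/4}$ when its links are kept with probability $p<1$.
We also prove the finite-size law of the order parameter without assuming incoherence, and obtain its dependence on the lag.
\end{abstract}
\maketitle

\begin{quotation}
Identical oscillators can split into a synchronized and a drifting population simply because some have many more neighbors than others~\citep{Zhu2014}.
Li and Saad isolated this mechanism in a network with one densely and one sparsely connected group, and computed the linear response of the former to the latter~\citep{Li2017}.
Here we ask how far the synchronized group can be pushed.
Each of its members is shaken rapidly by its sparse neighbors. The shaking cancels on average at first order, but leaves a steady drift at second order.
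As the phase lag grows the restoring force weakens, until the most strongly shaken oscillator breaks away and runs a full turn ahead of the rest.
We locate this point exactly for large networks, and show that up to it the dense group stays together forever, whatever the sparse group does.
\end{quotation}

\section{Introduction}

Chimera states, in which coherent and incoherent oscillators coexist, were first found in symmetric systems with phase-lagged coupling~\citep{Sakaguchi1986,Kuramoto2002,Abrams2004}, typically for a lag $\alpha$ slightly below $\pi/2$.
Similar states arise on heterogeneous networks~\citep{Zhu2014}.
In the model of Li and Saad~\citep{Li2017}, $n$ nodes form a complete graph and each of $n$ further nodes makes $d$ random connections.
By linearizing about synchrony, and treating the sparse phases as independent and uniform, they obtained for the order parameter $\rD$ of the dense group, to leading order,
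\begin{equation}
1-\mathbb{E}[\rD]\simeq\frac{d}{8n^{2}},\qquad
\operatorname{Var}(\rD)\simeq\frac{d^{2}-3d/2}{32n^{5}}.\label{eq:LS}
\end{equation}
They identified $\alpha=\pi/2$ as the onset of instability, and estimated that the derivation fails when $\cos\alpha\sim n^{-2}$. Their simulations show $1-\rD$ rising as $\alpha$ approaches $\pi/2$, which Eq.~(\ref{eq:LS}) does not describe.

Other work treats neighboring problems.
Mean field reductions for hubs have been proved over exponentially long times for chaotic or random maps~\citep{Pereira2020,Bian2024}, and finite-size fluctuations have been computed for all-to-all coupling~\citep{Omelchenko2025}.
Unequal degrees are known to erode synchronization in the presence of a lag~\citep{Skardal2015}, and sufficient conditions for synchronization follow from contraction theory~\citep{Delabays2023}.
Nagpal \emph{et al.} proved frequency synchronization on large dense Erd{\H o}s-R{\'e}nyi graphs for a fixed lag below $\pi/2$~\citep{Nagpal2024}.
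For all-to-all coupling with uniformly distributed natural frequencies, Pikovsky found that the coupling needed for complete locking diverges as $\tan^{2}\alpha$~\citep{Pikovsky2026a}. The same balance underlies our threshold for diluted groups.
To our knowledge, the size-dependent critical lag has not been determined for a cluster driven by drifting neighbors, nor for a randomly diluted one.

In this work we determine it, including the constant, for dense groups that need not be complete or regular. This covers the random removal of links proposed as an extension in Ref.~\onlinecite{Li2017}.
In the original network, slips begin at a value of $\cos\alpha$ that exceeds $n^{-2}$ by a factor of order $n\ln n/\ln\ln n$.
We then prove the first law in Eq.~(\ref{eq:LS}) without the incoherence assumption, add the term that depends on the lag, and correct the coefficient in the second.

\section{The Model}

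The network is undirected, with adjacency matrix $A$. It consists of a dense group $\mathcal{D}$ of $n$ nodes, labeled $i,l$, and a sparse group $\mathcal{S}$, labeled $j,j'$.
Node $i$ has $q_i$ neighbors in $\mathcal{D}$ and $k_i$ in $\mathcal{S}$.
Node $j$ has $d_j$ neighbors in total, of which $m_j$ lie in $\mathcal{D}$.
For a vector $x$ on $\mathcal{D}$ we write $\av{x}=n^{-1}\sum_i x_i$, $\|x\|^2=\av{|x|^2}$ and $Px=x-\av{x}$. Products of vectors are taken componentwise.
Let $q$ be the mean of the $q_i$, and put
\[
h=1/q,\qquad \sigma_i=1-q_i/q,\qquad c=\cos\alpha,\qquad s=\sin\alpha .
\]

All oscillators have the same natural frequency, and each link has strength $K/n$. In the co-rotating frame, with time in units of $n/(Kq)$, the dense phases $\theta_i$ and sparse phases $\varphi_j$ obey
\begin{align}
\dot\theta_i&=h\sum_l A_{il}\sin(\theta_l-\theta_i-\alpha)+h\sum_j A_{ij}\sin(\varphi_j-\theta_i-\alpha),\label{eq:dense}\\
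\dot\varphi_j&=h\sum_i A_{ij}\sin(\theta_i-\varphi_j-\alpha)+h\nu_j(\varphi),\label{eq:sparse}
\end{align}
where $\nu_j(\varphi)=\sum_{j'}A_{jj'}\sin(\varphi_{j'}-\varphi_j-\alpha)$.
Phases are followed continuously on the real line, so that slips are recorded. The order parameter is $\rD=|\av{e^{\ii\theta}}|$.
The lag may depend on $n$, and lies in $[\alpha_0,\pi/2]$ for a fixed $\alpha_0>0$.

The sparse group acts on node $i$ through the local field $z_i=\sum_jA_{ij}e^{\ii\varphi_j}$. Along every solution,
\begin{equation}
|z_i|\le k_i,\qquad |\dot z_i|\le hb_i,\qquad b_i:=\sum_jA_{ij}d_j .\label{eq:slow}
\end{equation}
The threshold will turn out to be the number $\Gamma>0$ defined by
\begin{equation}
\Gamma^2=\max_{i\in\mathcal{D}}\left[\frac32\Big(\frac{k_i}{q}\Big)^{2}+2\Big(1-\frac{q_i}{q}\Big)\right].\label{eq:Gamma}
\end{equation}
We measure the perturbation of node $i$ by $a_i=hk_i+h\sqrt{b_i}+\sqrt{|\sigma_i|}$, and its typical size by $\bar a=\av{a^4}^{1/4}$.
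We consider networks with $n\to\infty$ that satisfy the following conditions, with constants $p_0>0$, $0<g\le1/2$ and $C_0\ge1$.
\begin{itemize}
\item[(A1)] The dense group is well connected: $q\ge p_0n$, and the Laplacian $(Lx)_i=h\sum_lA_{il}(x_i-x_l)$ satisfies $\av{xLx}\ge g\|Px\|^2$.
\item[(A2)] The perturbations are weak: $\Gamma\to0$, and $hk_i\le\Gamma$, $a_i\le C_0\Gamma$ for all $i$.
\item[(A3)] Typical nodes are perturbed much less than extreme ones, and the sparse group is slow: $\bar a=o(\Gamma)$, $h^2\max_ib_i=o(\Gamma^2)$ and $h\max_jd_j\to0$.
\end{itemize}

Our main example is the \emph{random network} of Ref.~\onlinecite{Li2017}. Here $|\mathcal{S}|=n$, and each sparse node independently picks $d$ of the other $2n-1$ nodes uniformly and is linked to them, with $d\ge1$ fixed.
The dense group may be complete, or any regular graph satisfying (A1), or \emph{diluted}, meaning that each link is kept independently with a fixed probability $0<p<1$.
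In each case (A1)--(A3) hold with high probability, that is, with probability tending to one (see Appendix~\ref{app:random}).
All constants below are independent of $n$, $\alpha$ and time. The symbols $O_P$ and $o_P$ denote orders in probability.

\section{Analysis and Results}

The dense group rotates with velocity close to $-s$ while the fields $z_i$ hardly move, so each dense node feels a rapid, nearly periodic force.
We remove this force by near-identity changes of variables, as in the classical method of averaging~\citep{Sanders2007}, which has also been applied to slips of a single modulated oscillator~\citep{Gandhi2015}.
The difficulty here is to control the errors for all time and uniformly in $n$, while the restoring rate $c$ tends to zero.

Let $f(x)=\sin(x-\alpha)+s=c\sin x+s(1-\cos x)$ and $\zeta_i=(h/s)z_ie^{-\ii(\theta_i+\alpha)}$. Equation~(\ref{eq:dense}) reads $\dot\theta_i=-s+E_i$, with
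\[
E_i=s\sigma_i+F_i+s\im\zeta_i,\qquad F_i=h\sum_lA_{il}f(\theta_l-\theta_i).
\]
By Eq.~(\ref{eq:slow}), $\dot\zeta_i=\ii(s-E_i)\zeta_i+O(h^2b_i)$. The force $s\im\zeta_i$ therefore cancels from the equation for the corrected phase $\vartheta_i=\theta_i+\re\zeta_i$,
\begin{equation}
\dot\vartheta_i=-s+s\sigma_i+F_i+E_i\im\zeta_i+O(h^2b_i).\label{eq:corrected}
\end{equation}
Put $y=P\vartheta$ and $Y=\|y\|+\bar a$. A second change of variables,
\begin{equation}
x_i=y_i-(c-y_i)\im\zeta_i+\tfrac18\im(\zeta_i^2),\label{eq:x}
\end{equation}
removes the remaining oscillations. For any fixed $\Lambda$, as long as $c\le\Lambda\Gamma$, $|y_i|\le\Lambda\Gamma$ and $Y\le\Gamma$, we have $x_i=y_i+O(\Gamma^2)$ and (see Appendix~\ref{app:reduced})
\begin{equation}
\dot x_i=-cx_i+\tfrac12x_i^2+\tfrac12G_i(t)+O(\Gamma Y)+o(\Gamma^2),\qquad
G_i:=\tfrac32h^2|z_i|^2+2\sigma_i .\label{eq:riccati}
\end{equation}
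Without the error terms, this equation has rest points exactly when $c^2\ge G_i$. The largest possible value of $G_i$ is $\Gamma^2$, which suggests a threshold at $c=\Gamma$. Appendices~\ref{app:lock} and~\ref{app:slip} prove both sides of it for the full system.

\begin{result}\label{res:threshold}
Assume (A1)--(A3) and fix $0<\eta<1/2$. There are constants $\delta,C>0$ such that the following holds for large $n$.

(a) Let $\cos\alpha\ge(1+\eta)\Gamma$, and let the dense phases start in an interval of length $\delta c$. Then for every initial state of the sparse group, all $i$ and all $t\ge0$,
\begin{equation}
|\theta_i(t)-\av{\theta(t)}|\le C\big(a_i+\bar a+c\,e^{-gct/2}\big).\label{eq:locked}
\end{equation}

(b) Let $\cos\alpha\le(1-\eta)\Gamma$, let the dense phases start in an interval of length $\delta\Gamma$, and suppose that
\begin{equation}
\max_iG_i(0)\ge(1-\eta)\Gamma^2.\label{eq:aligned}
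\end{equation}
Then at some time $t\le C/\Gamma$, one dense oscillator leads at least $(1-\eta)n$ of the others by at least $2\pi-2\eta$.
\end{result}

In case (a) the dense phases stay a bounded distance apart and, after the transient, move with velocity $-s+o(1)$. Every sparse velocity is $o(1)$. The chimera-like state is thus permanent at finite $n$, and for a fixed lag it is reached from an interval of initial phases whose length does not shrink with $n$.

Condition~(\ref{eq:aligned}) can always be met, by aligning the sparse neighbors of the node that maximizes Eq.~(\ref{eq:Gamma}). Hence $\Gamma$ cannot be lowered in (a).
In the random network no such preparation is needed. There Eq.~(\ref{eq:aligned}) holds with high probability for \emph{any} initial sparse phases chosen independently of the network, including uniformly random ones (see Appendix~\ref{app:random}).
The same appendix evaluates $\Gamma$, which gives the critical lag
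\begin{equation}
\cos\alpha_c=(1+o_P(1))\times
\begin{cases}
\displaystyle\sqrt{\frac32}\,\frac{\ln n}{q\ln\ln n}, & \text{complete or regular group},\\[3mm]
\displaystyle\left[\frac{8(1-p)\ln n}{pn}\right]^{1/4}, & \text{diluted group}.
\end{cases}\label{eq:critical}
\end{equation}
The first value is set by the largest number of sparse neighbors, and the second by the smallest number of dense neighbors.
The maximal degree approaches its asymptotic form slowly, so Eq.~(\ref{eq:Gamma}) is the natural expression to use for a given network.

We now turn to the order parameter of a complete dense group. Let $\Theta=\av\theta$, and let $\rb(t)$ be the average of $\rD$ over one rotation, $[t,t+2\pi/s]$. Define
\[
Q=\|Pz\|^2,\qquad S=\av{(Pz)^2},\qquad
\chi_i=\tfrac14|(Pz)_i|^2+\tfrac12|z_i|^2-\tfrac12\sum_jA_{ij}m_j .
\]
Near $\alpha=\pi/2$, the quantity $h^2\chi_i$ is the steady drift of node $i$. Its last term comes from the reaction of the sparse neighbors to the rotating group. That term is negligible for the extreme nodes, but not for typical ones. Appendix~\ref{app:order} proves the following.

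\begin{result}\label{res:order}
In case (a) of Result~\ref{res:threshold}, let the dense group be complete, $\av{b^8}=O(1)$ and $nc\to\infty$. Uniformly for all $t\ge(8/c)\ln(c/h)$,
\begin{align}
1-\rD&=\frac{Q-\re\big(Se^{-2\ii(\Theta+2\alpha)}\big)}{4n^2}+O\Big(\frac1{n^3c}\Big),\label{eq:inst}\\
1-\rb&=\frac{Q}{4n^2}+\frac{\|P\chi\|^2+o(1)}{2n^4c^2}+O\Big(\frac1{n^3}\Big).\label{eq:mean}
\end{align}
\end{result}

No statistical property of the sparse phases is used here.
In the random network $\av{b^8}=O_P(1)$, and $nc\to\infty$ follows from Eq.~(\ref{eq:critical}).
Moreover, $Q=(2n^2)^{-1}\sum_{i,l}|z_i-z_l|^2$, and $|z_i-z_l|=1$ whenever $k_i=0$ and $k_l=1$. Since the $k_i$ are asymptotically Poisson with mean $d/2$, every configuration of phases satisfies
\[
\tfrac d2e^{-d}-o_P(1)\le Q\le\av{k^2}=\tfrac d2+\tfrac{d^2}4+o_P(1).
\]
So $1-\rb$ is of exact order $n^{-2}$ at all times after the transient.

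The coefficients can be found on the time scale $t\sim n$, over which the sparse phases move by amounts of order one and may become correlated (see Appendix~\ref{app:stat}).

\begin{result}\label{res:random}
Consider the random network with a complete dense group, in case (a) of Result~\ref{res:threshold}. Let the initial sparse phases be independent of the network, and let $t=\tau n$ for any fixed $\tau>0$. Then
\begin{equation}
Q=\frac d2+O_P(n^{-1/2}),\qquad S=\frac1n\sum_jm_je^{2\ii\varphi_j}+O_P(n^{-1/2}).\label{eq:QS}
\end{equation}
In particular, $1-\rb=(1+o_P(1))\,d/(8n^2)$. If the initial sparse phases are independent and uniform, then
\begin{equation}
1-\rb=\frac{d}{8n^2}\left[1+\frac{2d^2+3d+6+o_P(1)}{16\,n^2\cos^2\alpha}+O_P(n^{-1/2})\right].\label{eq:twoterm}
\end{equation}
\end{result}

The coefficient $d/8$ is therefore due to the random wiring, and holds whether or not the sparse group is coherent.
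The second term of Eq.~(\ref{eq:twoterm}) grows as $\alpha$ approaches $\pi/2$ and sets in later for larger networks, as in the simulations of Ref.~\onlinecite{Li2017}. It depends on $n\cos\alpha$, equals $6/(n\cos\alpha)^2$ for $d=6$, and dominates the error term when $\cos\alpha\ll n^{-3/4}$.

The fluctuations, in contrast, do depend on coherence.
By Eq.~(\ref{eq:inst}), $\rD$ oscillates with amplitude $|S|/(4n^2)$. If the sparse phases start equal and $\tau$ is small, then $|\dot\varphi_j|\le hd_j$ and Eq.~(\ref{eq:QS}) keep $|S|$ near $d/2$. The amplitude is then of order $n^{-2}$, not $n^{-5/2}$.
If instead one averages over independent uniform phases, as in Ref.~\onlinecite{Li2017}, the leading term of Eq.~(\ref{eq:inst}) has a variance whose mean over networks is (see Appendix~\ref{app:stat})
\begin{equation}
(1+o(1))\,\frac{5d^2+d}{128\,n^5}.\label{eq:variance}
\end{equation}
The coefficient in Eq.~(\ref{eq:LS}) is what one obtains by setting every $k_i$ equal to $d/2$ and ignoring shared neighbors.

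\section{Discussion and Conclusion}

We have shown that the chimera-like state of a dense group with a sparse periphery persists for all time up to a sharp critical lag, given by Eq.~(\ref{eq:Gamma}) in terms of degrees alone.
The threshold is decided by the most perturbed node, while the order parameter is decided by typical ones. As a consequence, the order parameter gives little warning of the first slip: near the threshold, the relative correction in Eq.~(\ref{eq:twoterm}) is still only of order $(\ln\ln n/\ln n)^2$.
Random removal of any fixed fraction of the dense links is far more harmful than the sparse group, since it widens the range of lags with slips from about $n^{-1}$ to about $n^{-1/4}$.

Some questions remain open.
Our results start from a nearly synchronized dense group, and do not describe the approach from arbitrary initial conditions.
Beyond the threshold we prove that a slip occurs, but not that slips recur at a positive rate.
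Finally, Eqs.~(\ref{eq:inst}) and~(\ref{eq:mean}) hold at all late times, but we have evaluated their coefficients only for $t$ of order $n$. Going further would require knowledge of the long-time dynamics of the sparse group itself.

\appendix

\section{The Reduced Equations}\label{app:reduced}

Put $e_i=\theta_i-\av\vartheta=y_i-\re\zeta_i$. We have $|\zeta_i|\le hk_i/s$, so $\|e\|=O(Y)$. Since $hA_{il}\le1/(p_0n)$,
\begin{equation}
h\sum_lA_{il}|e_l|=O(Y),\qquad h\sum_lA_{il}e_l^2=O(Y^2).\label{eq:local}
\end{equation}
For all real $x$, $|f(x)|\le|x|$ and $|f(x)-cx|\le x^2/2$. Hence
\[
E_i=O(|y_i|+a_i+Y),\qquad F_i=-c(Le)_i+O(e_i^2+Y^2).
\]
Also $(L\re\zeta)_i=O(a_i+\bar a)$. Equation~(\ref{eq:corrected}) thus becomes
\begin{equation}
\dot\vartheta_i=-s-c(Ly)_i+R_i,\qquad R_i=O\big(c(a_i+\bar a)+y_i^2+a_i^2+Y^2\big).\label{eq:R}
\end{equation}
As $\av{Ly}=0$, we get $\dot y=-cLy+PR$. Using $(Ly)_i=(1-\sigma_i)y_i+O(Y)$ for single nodes, and (A1) for the norm, we find
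\begin{align}
\frac{d}{dt}|y_i|&\le-\frac c2|y_i|+C_1\big[c(a_i+Y)+y_i^2+a_i^2+Y^2\big],\label{eq:point}\\
\dot Y&\le-cg\|y\|+C_1\big[c\bar a+\|y^2\|+Y^2\big].\label{eq:norm}
\end{align}
Derivatives of absolute values and norms are taken from the right. These inequalities require no smallness of $y$, and $C_1$ depends only on $p_0$ and $\alpha_0$.

Now suppose that $c\le\Lambda\Gamma$, $|y_i|\le\Lambda\Gamma$ and $Y\le\Gamma$. Then $s=1-O(\Gamma^2)$ and $e_i=O(\Gamma)$. Because $|f'(-e_i)|\le c+|e_i|$ and $|f''|\le1$, Eq.~(\ref{eq:local}) gives
\[
F_i=(1-\sigma_i)f(-e_i)+O(\Gamma Y)=-ce_i+\tfrac12e_i^2+O(\Gamma Y+\Gamma^3).
\]
It follows that $E_i=\im\zeta_i+O(\Gamma^2)$. By Eq.~(\ref{eq:R}), $\av{\dot\vartheta}=-s+O(\Gamma Y)$. So, up to an error $O(\Gamma Y)+o(\Gamma^2)$,
\begin{align*}
\dot y_i&=\sigma_i-c(y_i-\re\zeta_i)+\tfrac12(y_i-\re\zeta_i)^2+(\im\zeta_i)^2\\
&=-cy_i+\tfrac12y_i^2+\sigma_i+\tfrac34|\zeta_i|^2+(c-y_i)\re\zeta_i-\tfrac14\re(\zeta_i^2).
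\end{align*}
Differentiate Eq.~(\ref{eq:x}), using $\dot\zeta_i=\ii\zeta_i+O(\Gamma^2)$ and $\dot y_i=O(\Gamma^2)$. The last two terms cancel up to $O(\Gamma^3)$. Replacing $y_i$ by $x_i$, and $|\zeta_i|$ by $h|z_i|$, costs another $O(\Gamma^3)$. This proves Eq.~(\ref{eq:riccati}).

One consequence is used twice below. We have $G_i/2\ge\sigma_i\ge-C_0^2\Gamma^2$. Therefore, if $Y/\Gamma$ is sufficiently small and $n$ is large,
\begin{equation}
\dot x_i>0\quad\text{at}\quad x_i=-(c+2C_0\Gamma).\label{eq:lower}
\end{equation}

\section{Permanent Locking}\label{app:lock}

Here we prove Result~\ref{res:threshold}(a). Fix $M_1>\max(16C_1,1/\sin\alpha_0)$, and set
\[
\beta=\frac{M_1}{32C_1(M_1^2+1)},\qquad\Lambda=\frac{C_0}\beta+2C_0+1,\qquad M_2=\max\Big(M_1,\frac\Lambda\beta\Big).
\]
Next fix $M>\max\big(1+1/\sin\alpha_0,\;4(g+C_1)/g\big)$, and define
\[
U(t)=M\bar a+2\delta c\,e^{-gct/2}.
\]
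The constant $\delta\le\min(\beta/3,\eta/4)$ is chosen last. For large $n$ we have $U\le3\delta c$, because $\bar a=o(c)$. Also $\dot U\ge-gcU/2$.
Initially $|y_i|\le\delta c+(hk_i+\bar a)/s$ and $Y<U$.
Suppose that $Y$ first reaches $U$ at time $t_*$. We claim that
\begin{equation}
|y_i|\le M_2(a_i+U)\quad\text{on }[0,t_*],\text{ for every }i.\label{eq:claim}
\end{equation}

Consider first a node with $a_i\le\beta c$, and write $w=a_i+U\le2\beta c$. Initially $|y_i|<M_1w$. At a time when $|y_i|=M_1w$, Eq.~(\ref{eq:point}) gives
\[
\frac d{dt}|y_i|\le-\tfrac12cM_1w+C_1cw+C_1(M_1^2+1)w^2\le-\tfrac38cM_1w<M_1\dot w .
\]
So this boundary is never reached.

Consider next a node with $a_i>\beta c$. By (A2), such a node exists only if $c<C_0\Gamma/\beta$. Equation~(\ref{eq:riccati}) then applies while $|y_i|\le\Lambda\Gamma$, and $Y\le3\delta\Lambda\Gamma$. For small $\delta$ and large $n$ its error terms are below $\eta\Gamma^2/2$.
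Initially $|x_i|\le\delta c+(1+o(1))\Gamma<c$. At $x_i=c$,
\[
\dot x_i\le\tfrac12(\Gamma^2-c^2)+\tfrac12\eta\Gamma^2<0 .
\]
Together with Eq.~(\ref{eq:lower}), this confines $x_i$ to $(-c-2C_0\Gamma,\,c)$. Hence $|y_i|$ never reaches $\Lambda\Gamma$. Since $\Lambda\Gamma\le\Lambda c\le\Lambda a_i/\beta$, Eq.~(\ref{eq:claim}) follows.

Equation~(\ref{eq:claim}) implies $\|y^2\|\le M_2^2(\bar a+U)^2\le4M_2^2U^2$. At $t_*$ we have $\|y\|=U-\bar a$, and Eq.~(\ref{eq:norm}) yields
\[
\dot Y\le-cU\Big[g-\frac{g+C_1}M-3\delta C_1(4M_2^2+1)\Big]<-\tfrac12gcU\le\dot U
\]
for small $\delta$. This contradicts the definition of $t_*$.
So $Y<U$ and Eq.~(\ref{eq:claim}) hold for all time. Since $P\theta=y-P\re\zeta$, we obtain Eq.~(\ref{eq:locked}). By Appendix~\ref{app:reduced}, $|E_i|$ obeys a bound of the same form.

\section{The Phase Slip}\label{app:slip}

Here we prove Result~\ref{res:threshold}(b), in two stages. Let $\Lambda>2+2C_0$ be a large constant, fixed below, and let $T=20\Lambda/\eta$.

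In the first stage a node leaves the group. Let $t_1$ be the first time at which $\max_i|y_i|=\Lambda\Gamma$, and consider $t\le\min(t_1,T/\Gamma)$.
Equation~(\ref{eq:norm}) gives $\dot Y\le4C_1\Lambda\Gamma Y$, and $Y(0)\le2\delta\Gamma$. Hence
\[
Y\le\delta'\Gamma,\qquad\delta'=2\delta e^{4C_1\Lambda T},
\]
and $\delta'$ can be made as small as we wish once $\Lambda$ is fixed.
Equation~(\ref{eq:riccati}) thus holds for all nodes. Initially $|x_i|\le(1+\delta+o(1))\Gamma$, so Eq.~(\ref{eq:lower}) keeps $y_i\ge-(2+2C_0)\Gamma$.

By Eq.~(\ref{eq:slow}), (A2) and (A3), $|\dot G_i|\le3h^3k_ib_i=o(\Gamma^3)$. The node that attains the maximum in Eq.~(\ref{eq:aligned}) therefore keeps $G_i-c^2\ge[\eta(1-\eta)-o(1)]\Gamma^2$. For this node,
\[
\dot x_i=\tfrac12(x_i-c)^2+\tfrac12(G_i-c^2)+O(\delta'\Gamma^2)+o(\Gamma^2)\ge\tfrac18\eta\Gamma^2 .
\]
In time $T/\Gamma$ it would advance by $\frac52\Lambda\Gamma$, so $t_1<T/\Gamma$.
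At time $t_1$ we have $\max_iy_i=\Lambda\Gamma$. By Chebyshev's inequality, the set $\mathcal{B}=\{i:|y_i(t_1)|\le\Gamma\}$ contains at least $(1-\delta'^2)n$ nodes.

In the second stage the leading node completes the turn. Other nodes may escape as well, so we no longer rely on $Y$. For $t\ge t_1$ put
\[
X_i=\vartheta_i(t)-\av{\vartheta(t_1)}+s(t-t_1),\qquad H=\max_iX_i,\qquad
V=\max\Big(\max_i(-X_i),\ \max_{i\in\mathcal{B}}X_i\Big).
\]
Note that $\theta_l-\theta_i=X_l-X_i+O(\Gamma)$ and $c\le\Gamma$. While $V\le H$ and $H\ge\Lambda\Gamma$, we have $E_i=O(H)$, and Eq.~(\ref{eq:corrected}) gives
\begin{equation}
\Big|\dot X_i-h\sum_lA_{il}\big[1-\cos(X_l-X_i)\big]\Big|\le C_2\Gamma H\le\frac{C_2}\Lambda H^2,\label{eq:stage2}
\end{equation}
with $C_2$ independent of $\Lambda$ and $\delta$.
Choose $\kappa>0$ such that $1-\cos x\ge16\kappa x^2$ for $|x|\le2\pi-\eta/2$, and let $\mu=\min(\eta/(4\pi),\kappa/6)$.
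Fix $\Lambda$ so that $\mu\Lambda>2+2C_0$ and $C_2/\Lambda\le\mu\kappa/4$. Then $V<\mu H$ at $t_1$.

As long as $V\le\mu H$ and $\Lambda\Gamma\le H\le2\pi-\eta$, Eq.~(\ref{eq:stage2}) has three consequences for small $\delta'$ and large $n$.
First, a node with $X_i=H$ leads each member of $\mathcal{B}$ by an amount between $H/2$ and $2\pi-\eta/2$, and $h\sum_{l\in\mathcal{B}}A_{il}\ge1/2$. Hence $\dot H\ge\kappa H^2$.
Second, every node has $-\dot X_i\le\mu\kappa H^2/4$.
Third, for $i\in\mathcal{B}$,
\[
\dot X_i\le\Big[2(1-\sigma_i)\mu^2+\frac{2\delta'^2}{p_0}+\frac{\mu\kappa}4\Big]H^2\le\tfrac34\mu\kappa H^2 .
\]
Thus both $H$ and $\mu H-V$ increase, and the conditions persist until $H=2\pi-\eta$. This takes a time at most $1/(\kappa\Lambda\Gamma)$.
At that moment $V\le\eta/2$, so the leading phase $\theta_i$ exceeds every phase in $\mathcal{B}$ by at least $2\pi-3\eta/2-O(\Gamma)$. Taking $\delta'^2\le\eta$ completes the proof.

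\section{Properties of the Random Network}\label{app:random}

Let $\ell_n=\ln n/\ln\ln n$. A given node is picked at least $k$ times with probability at most $d^k/k!$. By a union bound, $\max k_i$ and $\max d_j$ are at most $(1+o(1))\ell_n$ with high probability.

To bound $b_i$, condition on the set of the $k$ sparse nodes that pick $i$. The choices of different sparse nodes remain independent. Each has at most $d$ picks in this set, and has any with probability at most $kd/(2n-2)$. Since $b_i$ is at most $dk$ plus the number of such picks,
\[
\mathbb{E}[e^{b_i}\mid k_i=k]\le e^{dk}\Big(1+\frac{e^dkd}{2n-2}\Big)^n\le e^{Ck}.
\]
As $k_i$ is binomial with bounded mean, $\mathbb{E}[e^{b_i}]=O(1)$. Hence $\max b_i\le2\ln n=o(\ell_n^2)$ with high probability, and every empirical moment of $b$ is $O_P(1)$. Note also that $k_i\le b_i$.

We next show that some local field is nearly maximal. For fixed $\rho>0$, some arc of length $\rho$ contains at least $\rho n/(2\pi)$ of the initial sparse phases. With high probability, at least a third of these nodes make their first pick in $\mathcal{D}$, and these picks are independent and uniform.
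When a number of balls proportional to $n$ is thrown into $n$ bins, the maximal load is $(1+o_P(1))\ell_n$~\citep{Raab1998}.
Some dense node therefore has $(1-o_P(1))\ell_n$ neighbors in the arc and $o_P(\ell_n)$ other sparse neighbors. For it, $|z_i(0)|\ge(\cos\rho-o_P(1))\ell_n$. Since $\rho$ is arbitrary,
\[
\max_i|z_i(0)|=(1+o_P(1))\ell_n,\qquad\max_ik_i=(1+o_P(1))\ell_n .
\]
For a regular dense group $\sigma_i=0$, so $\Gamma=\sqrt{3/2}\,h\max k_i$ and $\bar a=O_P(h)$. This gives (A2), (A3), Eq.~(\ref{eq:aligned}) and the first line of Eq.~(\ref{eq:critical}). The complete graph has $L=(1+h)P$, and satisfies (A1) with $g=1/2$.

For a diluted group, $q=pn+O_P(1)$. The extreme degrees are $pn\pm(1+o_P(1))\sqrt{2p(1-p)n\ln n}$~\citep{Bollobas2001}. Thus $\max\sigma_i$ and $\max(-\sigma_i)$ both equal $(1+o_P(1))\sqrt{2(1-p)\ln n/(pn)}$, which is much larger than $h^2\ell_n^2$.
This gives the second line of Eq.~(\ref{eq:critical}), (A2), and Eq.~(\ref{eq:aligned}) for all sparse phases. Since $\av{\sigma^2}=O_P(1/n)$, we have $\bar a=O_P(n^{-1/4})$, and (A3) follows.

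It remains to check (A1) for this group. By the Chernoff bound, with high probability every two dense nodes have at least $p^2n/2$ common dense neighbors. Apply $(x_i-x_l)^2\le2(x_i-x_{l'})^2+2(x_{l'}-x_l)^2$ to each common neighbor $l'$ and sum. This yields
\[
\tfrac12p^2n\sum_{i,l}(x_i-x_l)^2\le4n\sum_{i,l}A_{il}(x_i-x_l)^2 ,
\]
which is (A1) with $g=p^2/8$.

\section{The Expansion of $\rD$}\label{app:order}

Here we prove Result~\ref{res:order}. We have $h=1/(n-1)$, $\sigma_i=0$ and $g=1/2$. Error terms in vector equations refer to $\|\cdot\|$.
Let $\varepsilon=P\theta$ and $t_0=(4/c)\ln(c/h)$. For $t\ge t_0$, Eq.~(\ref{eq:locked}) gives $|\varepsilon_i|\le Ch(1+b_i)$ and $\max_i|\varepsilon_i|=o(1)$. The bound on $\av{b^8}$ then controls all products below.

Put $u_j=e^{\ii(\varphi_j-\Theta-\alpha)}$ and $v_i=\sum_jA_{ij}u_j$. Taylor expansion of Eq.~(\ref{eq:dense}), with $h\le c$, gives
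\begin{align*}
\dot\Theta&=-s+h\im\av v+O(h^2),\\
\dot\varepsilon&=-c\varepsilon+P\big[\tfrac s2\varepsilon^2+h\im v-h\varepsilon\re v\big]+O(ch^2),\\
\dot v&=\ii sv+\ii hW+O(h^2),\qquad W_i:=h^{-1}\sum_jA_{ij}\dot\varphi_ju_j-v_i\im\av v .
\end{align*}
Write $\varepsilon=\varepsilon^{(1)}+\xi$, where $\varepsilon^{(1)}=h\im(e^{-\ii\alpha}Pv)$ is the linear response of Ref.~\onlinecite{Li2017} with its mean removed. Since $(c+\ii s)e^{-\ii\alpha}=1$, the first-order terms cancel and
\begin{equation}
\dot\xi=-c\xi+h^2PJ+O(ch^2),\qquad
J=\frac{s\varepsilon^2}{2h^2}-\frac\varepsilon h\re v-\re(e^{-\ii\alpha}W).\label{eq:xi}
\end{equation}
We have $\|J\|=O(1)$ and $\|\xi(t_0)\|=O(h)$. For $t\ge2t_0$ we also have $e^{-c(t-t_0)}\le(h/c)^4$, and hence
\begin{equation}
\|\xi\|=O(h^2/c),\qquad\|\dot\xi\|=O(h^2).\label{eq:xibound}
\end{equation}
Because $\av\varepsilon=0$, we have $1-\rD=\frac12\|\varepsilon\|^2+O(h^3)$, that is,
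\[
1-\rD=\tfrac14h^2\big[Q-\re(Se^{-2\ii(\Theta+2\alpha)})\big]+\av{\varepsilon^{(1)}\xi}+\tfrac12\|\xi\|^2+O(h^3).
\]
This proves Eq.~(\ref{eq:inst}).
During one rotation, $z$ and $\Theta+st$ change by $O(h)$, and $\xi$ changes by $O(h^2)$. The average of $\varepsilon^{(1)}$ is therefore $O(h^2)$, and both the term in $S$ and the cross term average to $O(h^3)$. Thus
\[
1-\rb=\tfrac14h^2Q+\tfrac12\|\xi\|^2+O(h^3).
\]
If $c>\sqrt h$, then $h^4/c^2<h^3$, and Eq.~(\ref{eq:mean}) follows from Eq.~(\ref{eq:xibound}).

If $c\le\sqrt h$, then $e^{-\ii\alpha}=-\ii+o(1)$ and $\varepsilon=-h\re Pv+o(h)$. Equation~(\ref{eq:sparse}) gives $\dot\varphi_j/h=m_j(\im u_j+o(1))+\nu_j$. Up to $o(1)$ in norm, $J_i$ therefore equals
\[
\tfrac12(\re Pv)_i^2+(\re Pv)_i\re v_i+\im v_i\im\av v-\sum_jA_{ij}(m_j\im u_j+\nu_j)\im u_j .
\]
This has the form $\sum_{|k|\le2}J^{(k)}(\varphi)e^{\ii k\Theta}$, and averaging over $\Theta$ shows that $J^{(0)}=\chi$.
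The coefficients are bounded in norm. Their time derivatives are $O(h)$ for $k=0$, by Eq.~(\ref{eq:slow}), and $O(h\max d_j)=o(1)$ otherwise.

Now integrate Eq.~(\ref{eq:xi}) from $t_0$ with the kernel $e^{-c(t-t')}$. The term $k=0$ contributes $(h^2/c)[P\chi(t)+O(h/c)]$.
For $k\ne0$ we integrate by parts, using $\dot\Theta=-s+O(h)$, and obtain $O(h^2)+o(h^2/c)=o(h^2/c)$.
The initial value and the error terms also contribute $o(h^2/c)$. Hence $\xi=(h^2/c)[P\chi+o(1)]$, which proves Eq.~(\ref{eq:mean}).

\section{The Coefficients $Q$, $S$ and $\|P\chi\|^2$}\label{app:stat}

To prove Result~\ref{res:random}, we compare $\varphi$ with the solution $\tilde\varphi$ of the isolated sparse group, $d\tilde\varphi/dt=h\nu(\tilde\varphi)$, with the same initial value.
For a dense neighbor $i$ of $j$, the angle $\psi=\theta_i-\varphi_j-\alpha$ satisfies
\[
s\sin\psi=\frac d{dt}\cos\psi+(E_i-\dot\varphi_j)\sin\psi .
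\]
By Appendices~\ref{app:lock} and~\ref{app:random}, $|E_i|+|\dot\varphi_j|=O(h\ell_n+ce^{-gct/2})$. The time integral of the first sum in Eq.~(\ref{eq:sparse}), including its factor $h$, is thus $O(h\ell_n)$ up to time $\tau n$.
The function $\nu$ has Lipschitz constant $2\max d_j=O(\ell_n)$ in the maximum norm. Gronwall's inequality gives
\[
\max_j|\varphi_j-\tilde\varphi_j|\le Ch\ell_ne^{C\tau\ell_n}=n^{-1+o(1)}
\]
with high probability. We may therefore evaluate $Q$, $S$ and $\chi$ at $\tilde\varphi$. Result~\ref{res:order} applies at $t=\tau n$, since $t_0=o(n)$.

Let $N_j$ be the set of dense neighbors of $j$, and put $B_{jj'}=|N_j\cap N_{j'}|-m_jm_{j'}/n$. Then
\[
nQ=\sum_{j,j'}B_{jj'}\cos(\tilde\varphi_j-\tilde\varphi_{j'}),\qquad
nS=\sum_{j,j'}B_{jj'}e^{\ii(\tilde\varphi_j+\tilde\varphi_{j'})}.
\]
Condition on the initial sparse phases and on all picks within $\mathcal{S}$. This fixes $\tilde\varphi(t)$ and the $m_j$, and leaves the $N_j$ independent and uniform with sizes $m_j$.
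For $j\neq j'$, $B_{jj'}$ has mean zero given either of its two sets, and variance at most $d^2/n$. The $B_{jj'}$ with $j<j'$ are therefore uncorrelated, and the off-diagonal sums are $O_P(\sqrt n)$.
On the diagonal $B_{jj}=m_j+O(1/n)$, and $\sum_jm_j=nd/2+O_P(\sqrt n)$. This proves Eq.~(\ref{eq:QS}).

If $c\ge n^{-3/4}$, the term in $\|P\chi\|^2$ is absorbed by the error, and Eq.~(\ref{eq:twoterm}) follows. Suppose then that $c<n^{-3/4}$.
We use the known fact that the flow conserves phase volume at $\alpha=\pi/2$ (see Ref.~\onlinecite{Pikovsky2026b}), in a quantitative form. By symmetry of $A$,
\[
\operatorname{div}(h\nu)=-hc\sum_{j,j'}A_{jj'}\cos(\tilde\varphi_{j'}-\tilde\varphi_j)=O(c).
\]
For uniform initial phases, the density of $\tilde\varphi(\tau n)$ relative to the uniform measure is hence at most $e^{O(cn)}=e^{o(n)}$.

Put $\chi^0_i=\frac34|z_i|^2-\frac12\sum_jA_{ij}m_j$. Changing the phase of node $j$ alters $\av z$, $\av{\chi^0}$ and $\|\chi^0\|^2$ by at most $\lambda_j=(C/n)\sum_iA_{ij}b_i^4$, and $\sum_j\lambda_j^2=O_P(1/n)$.
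By McDiarmid's inequality~\citep{McDiarmid1989}, a real function of independent variables with these bounded differences deviates from its mean by $\rho$ with probability at most $2\exp(-2\rho^2/\sum_j\lambda_j^2)$.
This is exponentially small in $n$, and remains so after multiplication by $e^{o(n)}$. The three quantities thus lie within $o_P(1)$ of their means under uniform phases.

In particular $\av z=o_P(1)$, so $\|\chi-\chi^0\|=o_P(1)$. Under uniform phases $|z_i|^2$ has mean $k_i$ and variance $k_i(k_i-1)$. Therefore
\[
\|P\chi\|^2=\tfrac9{16}\av{k(k-1)}+\|P\gamma\|^2+o_P(1),\qquad\gamma_i=\sum_jA_{ij}\big(\tfrac34-\tfrac12m_j\big).
\]
As $n\to\infty$, $k_i$ becomes Poisson with mean $d/2$, and the values $m_j-1$ of its neighbors become independent binomial variables with parameters $(d-1,1/2)$.
The neighborhoods of two dense nodes are asymptotically independent and all moments are bounded, so empirical averages converge in probability. The variance of a compound Poisson sum then gives
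\[
\|P\chi\|^2\to\frac9{16}\cdot\frac{d^2}4+\frac d2\cdot\frac{(d-2)^2+(d-1)}{16}=\frac{d(2d^2+3d+6)}{64}.
\]
Substitution in Eq.~(\ref{eq:mean}) yields Eq.~(\ref{eq:twoterm}).

Finally, the leading term of Eq.~(\ref{eq:inst}) equals $(2n^3)^{-1}\sum_{j,j'}B_{jj'}s_js_{j'}$, where $s_j=\sin(\varphi_j-\Theta-2\alpha)$. For fixed $\Theta$ and independent uniform $\varphi_j$, its variance is
\[
\frac1{4n^6}\Big[\frac18\sum_jB_{jj}^2+\frac12\sum_{j\ne j'}B_{jj'}^2\Big].
\]
Averaging over networks, $\mathbb{E}[B_{jj}^2]\to d(d+1)/4$ and $n\,\mathbb{E}[B_{jj'}^2]\to d^2/4$ for $j\ne j'$. This gives Eq.~(\ref{eq:variance}).

\end{document}
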